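\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=3cm,outer=3cm,bottom=3.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Multilinear rational maps and tensor decompositions]{Birationality of multilinear maps and uniqueness of tensor decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauenstein, Oeding, Ottaviani and Sommese conjectured that a general complex tensor has a unique shortest decomposition only in the formats $(2,k,k)$, $(3,4,5)$ and $(2,2,2,3)$. We prove this conjecture for all tensors of order at least $24$, with no restriction on the side lengths. We do so by showing that the associated multilinear rational maps, defined by forms with general double points, are not birational. The obstruction comes from the factorization of the Jacobian and does not require a description of the base locus. It also shows that the number of isolated base points of a multi-graded birational map is at most linear in its multi-degree.
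\end{abstract}

\maketitle

\section{Introduction}

A general theory of the degree and birationality of multi-graded rational maps was begun by Bus\'e, Cid-Ruiz and D'Andrea \cite{BCD}. They express the degree through the saturated special fiber ring, bound it when the base locus is finite, and extend the Jacobian dual criterion. Their criteria decide whether a given map is birational. In this paper we decide the question for an infinite family of multilinear maps whose base loci are not known. These maps govern the existence of canonical forms for tensors.

We work over $\CC$. A tensor of \emph{format} $(a_1,\ldots,a_m)$ is an element of $\CC^{a_1}\otimes\cdots\otimes\CC^{a_m}$. We call $m\ge3$ the \emph{order} and the integers $a_j\ge2$ the \emph{sides}. The tensors of rank one form a cone of dimension
$$
\nu=1+\sum_{j=1}^m(a_j-1).
$$
Hence a general tensor can have finitely many shortest decompositions into tensors of rank one only if
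$$
h=\frac{a_1\cdots a_m}{\nu}
$$
is an integer. Such formats are called \emph{perfect}. Hauenstein, Oeding, Ottaviani and Sommese conjectured that the decomposition is unique, up to the order of the summands, only for the formats $(2,k,k)$, $(3,4,5)$ and $(2,2,2,3)$ \cite[Conjecture 1.3]{HOOS}.

Uniqueness forces the multilinear forms that are singular at $h-1$ general points to define a birational map, the \emph{tangential projection} (see \cite{Mella,CR}). For symmetric tensors this approach led to a complete classification by Galuppi and Mella \cite{GM}. Casarotti and Mella \cite{CM} applied the Noether--Fano inequality to partially symmetric tensors whose degree in each factor exceeds the corresponding side, a hypothesis that excludes multilinear forms. For ordinary tensors, the evidence in \cite{HOOS} consists of computations in small formats and of the formats whose largest side equals $h$, where the decompositions can be counted \cite{BCO}. The general identifiability results of \cite{MM,BC} concern ranks smaller than $h$.

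\medskip

Our main result settles the conjecture in all but finitely many orders.

\begin{theorem}\label{main}
Let $(a_1,\ldots,a_m)$ be a perfect format with $m\ge24$.
\begin{enumerate}
\item[(i)] If $a_j\le h$ for all $j$, then the multilinear forms singular at $h-1$ general points define a dominant rational map
$$
\PP^{a_1-1}\times\cdots\times\PP^{a_m-1}\dashrightarrow\PP^{\nu-1}
$$
of degree at least two. A general tensor has rank $h$ and has at least two decompositions of length $h$.
\item[(ii)] If $a_j>h$ for some $j$, then a general tensor has infinitely many shortest decompositions.
\end{enumerate}
Consequently, a general tensor of order at least $24$ never has a unique shortest decomposition.
\end{theorem}

Part (ii) is elementary and well known. Part (i) allows arbitrarily large ratios between the sides. In particular it includes formats with $h<\nu$, for which even the bound of \cite{BC} on the dimensions of secant varieties gives no information. We do not prove the conjecture for $3\le m\le23$, although the criterion behind the proof (Theorem~\ref{criterion}) holds in every order.

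\medskip

The first ingredient is an obstruction to birationality (Theorem~\ref{obstruction}). If a multi-graded map is birational, then the exceptional divisors that it sends onto hypersurfaces are at most as many as the prime factors of its Jacobian. This is a variant of the classical count of contracted divisors by Picard numbers. To apply it, we only have to exhibit many such divisors, and the rest of the base locus can be ignored.

In Section~\ref{sec:reduction} we split one factor into equal blocks, as in the induction of Abo, Ottaviani and Peterson \cite{AOP}; see also \cite{Strassen}. The obstruction then reduces the problem to two interpolation statements. They must hold exactly, with no dimension to spare. Section~\ref{sec:slack} collects interpolation results that hold when there is room to spare. They rely on the stationarity argument of \cite{Adl,Nenashev,BC} and on vector bundles over an elliptic curve.

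The second ingredient, in Section~\ref{sec:exact}, turns these results into exact ones. By placing simple conditions along rational normal curves, we identify many tangent directions with freely chosen points. Rado's theorem shows that these points can fill whatever space is left.

\section{An obstruction to birationality}

In this section $X=\PP^{r_1}\times\cdots\times\PP^{r_m}$ is any product of projective spaces of dimension $\delta\ge2$. Let $\FF:X\dashrightarrow\PP^\delta$ be a dominant map given by forms $F_0,\ldots,F_\delta$ of multi-degree $(d_1,\ldots,d_m)$. Common factors are allowed.

In local coordinates, consider the matrix with rows $(F_i,\partial_1F_i,\ldots,\partial_\delta F_i)$. Its determinant defines a nonzero form $J$ on $X$, the \emph{Jacobian}, of degree $(\delta+1)d_j-r_j-1$ in the $j$-th factor. On the open set $\{J\neq0\}$ the map $\FF$ is defined and \'etale.

\begin{definition}
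Let $\widetilde X\to X$ be a proper birational morphism with $\widetilde X$ normal. An exceptional prime divisor $E\subset\widetilde X$ is \emph{dicritical} if the induced map $E\dashrightarrow\PP^\delta$ dominates a hypersurface.
\end{definition}

\begin{theorem}\label{obstruction}
If $\FF$ is birational, then the number of dicritical divisors on $\widetilde X$ is at most the number of distinct prime factors of $J$. In particular, it is at most $\sum_j\big((\delta+1)d_j-r_j-1\big)$.
\end{theorem}

\begin{proof}
Let $J_1,\ldots,J_t$ be the prime factors of $J$. Let $E$ be a dicritical divisor, and let $Q=\{q=0\}$ be its image, with $q$ irreducible. The discrete valuation ring $\OO_{\widetilde X,E}$ dominates $\OO_{\PP^\delta,Q}$ and has the same fraction field, so the two rings coincide. Thus $Q$ determines $E$. For the same reason no prime divisor of $X$ dominates $Q$, because $E$ is exceptional.

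It follows that $q(F_0,\ldots,F_\delta)$ has no zero on $\{J\ne0\}$, since $\FF$ is \'etale there and a component of the zero set would dominate $Q$. Hence, up to a scalar,
$$
q(F_0,\ldots,F_\delta)=J_1^{e_1}\cdots J_t^{e_t}.
$$
If there were more than $t$ dicritical divisors, their exponent vectors would satisfy a nontrivial linear relation over $\mathbb Z$. The $F_i$ are algebraically independent, so a nontrivial product of integer powers of distinct irreducible polynomials $q$ would be constant. This is impossible.
\end{proof}

The following consequence applies in particular to maps with finite base locus, the setting of \cite[Section 3]{BCD}. It is not needed in the sequel.

\begin{corollary}
A birational map $\FF$ has at most $\sum_j\big((\delta+1)d_j-r_j-1\big)$ isolated base points. In particular, a Cremona transformation of $\PP^\delta$ given by forms of degree $d$ has at most $(\delta+1)(d-1)$ of them.
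\end{corollary}

\begin{proof}
Let $\widetilde X$ be the normalized blow-up of the base ideal. The fiber over an isolated base point has dimension $\delta-1$ and maps finitely to $\PP^\delta$. So it contains a dicritical divisor.
\end{proof}

\section{Reduction to interpolation}\label{sec:reduction}

For a point $y$ of an embedded variety $Y\subset\PP(V)$, we also write $y$ for a vector representing it, and $T_yY\subset V$ for the affine tangent space. Subspaces are \emph{independent} if their sum is direct. We often use two elementary facts. A lower bound for the dimension of a sum of subspaces is an open condition. Also, if $Y$ spans $V$, then each general point of $Y$ raises the dimension of a proper subspace by one.

\begin{notation}\label{nota}
Fix a perfect format and a side $c$ with $\kappa=\gcd(c,h)\ge2$. Write the space of tensors as $V\otimes C$ with $\dim C=c$. Let $Y\subset\PP(V)$ be the Segre variety of the other $m-1$ factors, and set
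$$
n=\dim Y,\qquad M=\dim V,\qquad g=c/\kappa,\qquad s=h/\kappa,\qquad f=h-s.
$$
Then $\nu=n+c$ and $h\nu=Mc$, so that
\begin{equation}\label{count}
s(n+g)+fg=Mg\qquad\text{and}\qquad s/g=M/\nu .
\end{equation}
Since $\gcd(s,g)=1$, the integer $g$ divides $n$.

Let $C_0$ be a vector space of dimension $g$. The tangent space of $Y\times\PP(C_0)$ at $(y,p)$ is
$$
T(y,p)=T_yY\otimes p+y\otimes C_0 ,
$$
of dimension $n+g$. A subspace $z\otimes C_0$ with $z\in Y$ is called a \emph{fiber}.
\end{notation}

We consider two conditions on general points $y_i,z_j\in Y$, general vectors $p_i\in C_0$, and a general vector $v\in T_{y_1}Y$:
\begin{align}
&\sum_{i=1}^sT(y_i,p_i)+\sum_{j=1}^fz_j\otimes C_0=V\otimes C_0;\tag{A}\\
&\sum_{i=1}^sT(y_i,p_i)+\sum_{j=1}^{f-1}z_j\otimes C_0+v\otimes C_0\quad\text{is a hyperplane of }V\otimes C_0.\tag{B}
\end{align}
By \eqref{count}, the sum in (A) is then direct. The sum in (B) is always a proper subspace, because $v\otimes p_1\in T(y_1,p_1)$. So each condition can be verified on one special configuration.

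\begin{theorem}\label{criterion}
Assume that {\rm(A)} and {\rm(B)} hold and that $f>m(n+g)$. Then the conclusions of Theorem~\ref{main}(i) hold for the given format.
\end{theorem}

\begin{proof}
\emph{Step 1: one block.} Let $W_1\subset V\otimes C_0$ be the span of $s-1$ general tangent spaces and $f$ general fibers $z_j\otimes C_0$. By (A), it has codimension $n+g$, and projection from it gives a dominant multilinear map
$$
\FF_1:Y\times\PP(C_0)\dashrightarrow\PP^{n+g-1}.
$$
Blow up the $f$ disjoint subvarieties $\{z_j\}\times\PP(C_0)$. The $j$-th exceptional divisor is $\PP(T_{z_j}Y/\langle z_j\rangle)\times\PP(C_0)$. Consider on it the map
$$
(v,p)\longmapsto v\otimes p \bmod W_1 .
$$
On affine cones, the image of its differential is $T_{z_j}Y\otimes p+v\otimes C_0$ modulo $W_1$. This is a hyperplane by (B), applied with $y_1=z_j$. In particular the map is not zero, so it is the restriction of $\FF_1$, and it dominates a hypersurface. Thus all $f$ exceptional divisors are dicritical. The Jacobian of $\FF_1$ has total degree at most $m(n+g)<f$. Theorem~\ref{obstruction} gives $\deg(\FF_1)\ge2$.

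\emph{Step 2: all blocks.} Write $C=C_1\oplus\cdots\oplus C_\kappa$ with $\dim C_k=g$. Choose $s-1$ general points of $Y\times\PP(C_1)$, and $s$ general points of $Y\times\PP(C_k)$ for each $k\ge2$. Let $W$ be the span of the tangent spaces of $Y\times\PP(C)$ at these $h-1$ points.

Each point contributes a tangent space to its own block and a fiber to every other block. Hence $W=W_1\oplus\cdots\oplus W_\kappa$, where $W_1$ is as in Step 1. For $k\ge2$, the space $W_k\subset V\otimes C_k$ is spanned by $s$ general tangent spaces and $f-1$ general fibers. By (A), $W$ has codimension $n+\kappa g=\nu$, so the $h-1$ tangent spaces are independent. Again by (A), for $k\ge2$ and general $y\in Y$ the map
$$
C_k\longrightarrow (V\otimes C_k)/W_k,\qquad p\longmapsto y\otimes p,
$$
is an isomorphism.

Projection from $W$ sends $y\otimes(p_1+\cdots+p_\kappa)$, where $p_k\in C_k$, to the classes of the tensors $y\otimes p_k$. Once $y\otimes p_1$ is known, the other components are recovered uniquely. So this projection is dominant of degree $\deg(\FF_1)\ge2$. Simple solutions persist under small perturbations. Therefore the tangential projection from $h-1$ general points is also dominant of degree at least two.

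\emph{Step 3: decompositions.} We recall the standard argument (cf.\ \cite{Mella,CR}). Let $T_0$ be the sum of tensors of rank one representing the $h-1$ points of Step 2. Their tangent spaces are independent, so sums of $h-1$ nearby tensors of rank one have a holomorphic parametrization
$$
\psi(u)=T_0+u+O(|u|^2),\qquad u\in W.
$$
For $x$ of rank one, set
$$
\Phi_\varepsilon(u,x)=\varepsilon^{-1}\big(\psi(\varepsilon u)-T_0\big)+x .
$$
This is holomorphic at $\varepsilon=0$, with $\Phi_0(u,x)=u+x$. By Step 2, for a general tensor $w$ the equation $\Phi_0=w$ has two simple solutions with different values of $x$. Both persist for small $\varepsilon\neq0$. They give two decompositions of $T_0+\varepsilon w$ of length $h$, which differ in their only small summand $\varepsilon x$. The summation map is a local isomorphism at both. Hence all nearby tensors, and so a general tensor, have at least two decompositions of length $h$. A general tensor has no shorter decomposition, by a count of dimensions.
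\end{proof}

\section{Interpolation with room to spare}\label{sec:slack}

\subsection{General translates and tangent spaces}

For a Segre variety $Z$ we write $n_Z$ for its dimension, $V_Z$ for its span and $M_Z=\dim V_Z$. Increasing a side $a$ by one multiplies $M_Z$ by $1+1/a$, and multiplies $n_Z+1$ by at most this number. So, if $Z$ has at least $l$ factors, then
\begin{equation}\label{ratio}
\frac{n_Z+1}{M_Z}\le\frac{l+1}{2^l}.
\end{equation}
If $Z$ has at least three factors, then two general tangent spaces are independent. This is seen at two coordinate points that differ in every factor.

The first lemma is the stationarity argument of \cite[Section 3]{BC}, which goes back to \cite{Adl,Nenashev}.

\begin{lemma}\label{translates}
Let a connected algebraic group act irreducibly on a vector space $A$, and let $T\subset A$ be a subspace of dimension $e$. If $(q+e)e\le\dim A$, then $q$ general translates of $T$ are independent.
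\end{lemma}

\begin{proof}
Let $T_0,T_1,\ldots$ be general translates and put $K_j=T_0\cap(T_1+\cdots+T_j)$. If the assertion fails, then $K_{q-1}\neq0$. Hence $0\neq K_j=K_{j+1}$ for some $j\le q+e-2$. By symmetry, $K_j$ does not change when one of $T_1,\ldots,T_j$ is replaced by a new general translate. After $j$ replacements, we see that each fixed vector of $K_j$ lies in the sum of $j$ general translates. The vectors with this property form an invariant subspace, which must be $A$. Thus $\dim A\le je<(q+e)e$, a contradiction.
\end{proof}

The next lemma is the basic specialization of \cite{Strassen,AOP}.

\begin{lemma}\label{slicing}
Let $Z$ be a Segre variety and $U\subset V_Z$ a subspace. Suppose that $q'$ general tangent spaces of $Z$ are independent modulo $U$, meaning that their sum together with $U$ is direct. If
$$
q\le aq'\qquad\text{and}\qquad \dim U+q'n_Z+q\le M_Z,
$$
then $q$ general tangent spaces of $Z\times\PP^{a-1}$ are independent modulo $U\otimes\CC^a$.
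\end{lemma}

\begin{proof}
Take $q$ general points of $Z$, and pair each with a basis vector of $\CC^a$, using each basis vector at most $q'$ times. The span of the tangent spaces splits along this basis. If a basis vector is used $k$ times, the corresponding copy of $V_Z$ receives $k$ general tangent spaces and $q-k$ general points. These are independent modulo $U$, because $\dim U+kn_Z+q\le M_Z$.
\end{proof}

\begin{lemma}\label{half}
Let $Z$ be a Segre variety with $l\ge11$ factors. If $q(n_Z+1)\le M_Z/2$, then $q$ general tangent spaces of $Z$ are independent.
\end{lemma}

\begin{proof}
If $M_Z\ge2(n_Z+1)^2$, apply Lemma~\ref{translates}. Suppose that $M_Z<2(n_Z+1)^2$, so that $q<n_Z+1$. Let $a\ge a'$ be the two largest sides. We have $n_Z+1\le la$ and $n_Z+1\le a+(l-1)a'$. If $n_Z+1>2a$, then $n_Z+1<2(l-1)a'$, and
$$
2(n_Z+1)^2<4l(l-1)aa'\le2^{l-2}aa'\le M_Z,
$$
contrary to our assumption. Hence $q<n_Z+1\le2a$.

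Write $Z=Z'\times\PP^{a-1}$. Then $q\le M_Z/(2a)=M_{Z'}/2$, and $2n_{Z'}\le M_{Z'}/2$ by \eqref{ratio}. So Lemma~\ref{slicing} applies to $Z'$ with $q'=2$ and $U=0$.
\end{proof}

\subsection{Points on an elliptic curve}

The following lemma will handle the formats with two very long sides.

\begin{lemma}\label{elliptic}
Let $\Gamma\subset\PP(V_\Gamma)$ be an elliptic curve embedded by a complete linear system $|L|$. Let $B$ and $C_0$ be vector spaces of dimensions $b$ and $g$. Let $u,u'\ge0$ be integers with
$$
u>g,\qquad u+u'>b,\qquad u(b+g)+u'g<bg\deg L .
$$
Then $u$ general tangent spaces of $\Gamma\times\PP(B)\times\PP(C_0)$ and $u'$ general fibers $x\otimes\beta\otimes C_0$, with $x\in\Gamma$ and $\beta\in B$, are independent.
\end{lemma}

\begin{proof}
We use the following facts about bundles on an elliptic curve (see \cite{Atiyah}). Semistable bundles exist in every rank and degree, and tensor products of semistable bundles are semistable. A semistable bundle of positive degree has $H^1=0$. In particular, a semistable bundle of slope greater than one is globally generated.

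Let $(x_i,\beta_i,p_i)$, for $i\le u$, be the points of tangency. Let $(x_i,\beta_i)$, for $u<i\le u+u'$, define the fibers. Let $\mathcal E\supset B\otimes\OO_\Gamma$ be the bundle obtained by allowing a simple pole at $x_i$ in the direction $\beta_i$, for all $i\le u+u'$. Define $\mathcal G\supset C_0\otimes\OO_\Gamma$ in the same way from the pairs $(x_i,p_i)$ with $i\le u$.

We claim that $\mathcal E$ is semistable. A semistable bundle of rank $b$ and degree $u+u'>b$ is globally generated. By Kleiman's transversality theorem \cite{Kleiman}, the determinant of $b$ general sections has $u+u'$ simple zeros. So this bundle arises from some choice of the pairs $(x_i,\beta_i)$. Semistability is an open condition, which proves the claim. In the same way $\mathcal G$ is semistable.

Regard a linear form on $V_\Gamma\otimes B\otimes C_0$ as a bilinear map $H:B\times C_0\to H^0(L)$. It annihilates the $i$-th fiber when $H(\beta_i,\cdot)$ vanishes at $x_i$. It annihilates the $i$-th tangent space when $H(\beta_i,\cdot)$ and $H(\cdot,p_i)$ vanish at $x_i$ and $H(\beta_i,p_i)$ vanishes there to order two. So the annihilator of all our subspaces is $H^0(\mathcal E^*\otimes\mathcal G^*\otimes L)$. This bundle is semistable of degree
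$$
bg\deg L-u(b+g)-u'g>0 .
$$
Its space of sections therefore has exactly this dimension, as required.
\end{proof}

\begin{lemma}\label{curve}
For $l\ge3$ the Segre variety $K=(\PP^1)^l$ contains a linearly normal elliptic curve $\Gamma$ of degree $2l$ such that $T_xK\cap V_\Gamma=T_x\Gamma$ for general $x\in\Gamma$.
\end{lemma}

\begin{proof}
Map an elliptic curve to $K$ by pairwise non-isomorphic line bundles $L_1,\ldots,L_l$ of degree two, and let $L$ be their product. By the base point free pencil trick, the map
$$
H^0(L_1)\otimes\cdots\otimes H^0(L_j)\longrightarrow H^0(L_1\otimes\cdots\otimes L_j)
$$
is surjective for every $j$. So the curve is embedded by $|L|$.

Let $x=x_1\otimes\cdots\otimes x_l\in\Gamma$ be general, and let $x+x'\in|L_l|$. Take $w\in T_xK\cap V_\Gamma$. After subtracting a vector of $T_x\Gamma$, we may assume that $w=w'\otimes x_l$. By the surjectivity for $j=l-1$, the vector $w$ is annihilated by $H^0(L(-x-x'))$. Hence $w\in\langle x,x'\rangle$. The point $x'$ differs from $x$ in $l-1\ge2$ factors, so $x'\notin T_xK$. Therefore $w\in\langle x\rangle$.
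\end{proof}

\section{Exact interpolation and proof of the main theorem}\label{sec:exact}

Throughout this section the format is perfect, $m\ge24$, and all sides are at most $h$.

\subsection{Choice of the factors}

Since $h>1$ divides the product of the sides, some side is not coprime to $h$. Let $c$ be the largest such side, and use Notation~\ref{nota}. From $c\le h$ we get $s\ge g$.

\begin{lemma}\label{large}
We have $\nu\le3m(c-1)$.
\end{lemma}

\begin{proof}
The product $\Pi$ of the sides larger than $c$ is coprime to $h$, so it divides $\nu$. Put $\sigma=1+\sum_{a_j>c}(a_j-1)$. Then $0<\nu-\sigma\le m(c-1)$, and it suffices to prove $\sigma\le2\nu/3$. If at most one side is larger than $c$, then $\sigma=\Pi$ is a proper divisor of $\nu$. Otherwise there are at least two such sides, each at least $3$, and $\sigma\le5\Pi/9\le5\nu/9$.
\end{proof}

\begin{notation}\label{nota2}
Set $l=\lfloor(m-2)/2\rfloor\ge11$, so that $Y$ has $2l+1$ or $2l+2$ factors. Let $\PP(B)$ be the largest factor of $Y$, and put $b=\dim B$. Let $Z$ be the product of the $l$ smallest factors of $Y$. Write $V=V_Z\otimes V'$, fix a coordinate point $o\in Z$, and set
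$$
U=T_oZ\otimes V'.
$$
This is a coordinate subspace of $V$, so it is spanned by points of $Y$.
\end{notation}

We record two estimates. The first is clear. The second follows from Lemma~\ref{large} and the inequality $6(2l+3)(l+1)\le2^l$, valid for $l\ge11$:
\begin{equation}\label{size}
2l+b-1\le n\le(2l+2)(b-1),
\end{equation}
\begin{equation}\label{room}
\frac{\dim U}{M}\le\frac{l+1}{2^l}\le\frac1{6m}\le\frac{c-1}{2\nu}.
\end{equation}

We shall distribute most of the $s$ tangent spaces evenly among the $g$ coordinates of $C_0$, and work modulo $U\otimes C_0$. The remaining ones, together with suitable fibers, will fill $U\otimes C_0$ exactly. The first part is provided by the next proposition.

\begin{proposition}\label{bulk}
If $q\le M/\nu$, then $q$ general tangent spaces of $Y$ are independent modulo $U$.
\end{proposition}

\begin{proof}
Adjoin the remaining factors to $Z$ one at a time, obtaining Segre varieties $Z=Z_0,Z_1,\ldots,Y$. Write $n_i=n_{Z_i}$, $M_i=M_{Z_i}$ and $q_i=\lceil M_i/\nu\rceil$. Let $U_i$ be the tensor product of $T_oZ$ with the adjoined vector spaces. We prove by induction that $q_i$ general tangent spaces of $Z_i$ are independent modulo $U_i$.

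By the choice of $Z$ we have $\nu\ge(2+1/l)n_Z+2$. Since $n_Z\ge l$, this gives $(n_Z+1)/\nu\le(l+1)/(2l+3)$. Hence
$$
\frac{(q_0+1)(n_Z+1)}{M_Z}\le\frac{l+1}{2l+3}+\frac{2(l+1)}{2^l}\le\frac12 .
$$
By Lemma~\ref{half}, $q_0+1$ general tangent spaces of $Z$ are independent. By homogeneity one of them may be taken to be $T_oZ$. This is the case $i=0$.

Let $Z_{i+1}=Z_i\times\PP^{a-1}$. Then $q_{i+1}\le aq_i$ and $n_i+a\le n+1=\nu-(c-1)$. By \eqref{ratio} and \eqref{room},
$$
\frac{\dim U_i+q_in_i+q_{i+1}}{M_i}
\le\frac{\dim U_i}{M_i}+\frac{n_i+1}{M_i}+\frac{n_i+a}{\nu}
\le\frac{c-1}{\nu}+\frac{\nu-(c-1)}{\nu}=1 .
$$
So Lemma~\ref{slicing} applies.
\end{proof}

\subsection{The remainder}

In this subsection we assume $g\ge2$. Since $s\ge g$ and $\gcd(s,g)=1$, we can write
$$
s=qg+u,\qquad q\ge0,\qquad g<u<2g .
$$
Put $d=un/g$. This is an integer, because $g$ divides $n$, and $n<d<2n$. Our aim is the following statement.

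\begin{proposition}\label{exact}
There exist $u$ tangent spaces $T(y_i,p_i)$ and finitely many fibers whose sum is direct and equal to $U\otimes C_0$. Moreover, one of these fibers can be replaced by $v\otimes C_0$, for some $v\in T_{y_1}Y$, so that the sum becomes a hyperplane of $U\otimes C_0$.
\end{proposition}

The points $y_i$ will lie on a Segre subvariety
$$
Y_0=(\PP^1)^l\times\PP(B)\subset Y .
$$
To define it, choose $l$ factors of $Y$ other than $\PP(B)$ and the factors of $Z$, and take a coordinate line in each. Keep the whole factor $\PP(B)$, take the point $o$ in $Z$, and take a coordinate point in the remaining factor, if there is one. Let $V_0$ be the span of $Y_0$, and put $n_*=\dim Y_0=l+b-1$. By \eqref{size},
$$
\dim V_0=2^lb>4n>d+u .
$$
We first deal with the directions tangent to $Y_0$.

\begin{lemma}\label{core}
Put $f_0=2^lb-d-u$. In $V_0\otimes C_0$, a collection of $u$ general tangent spaces of $Y_0\times\PP(C_0)$ and $f_0$ general fibers over $Y_0$ is independent.
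\end{lemma}

\begin{proof}
Suppose first that $2n_*\le d$. Take the $p_i$ among the vectors of a basis of $C_0$, using each at most twice. The sum splits into $g$ subspaces of $V_0$. Each is spanned by at most two general tangent spaces of $Y_0$ and by general points, and the dimensions of these add up to at most $2n_*+u+f_0\le\dim V_0$. So they are independent.

Suppose now that $2n_*>d$. Then $n\le2n_*-2=2l+2b-4$, and \eqref{size} gives $b\ge3$. Take $\Gamma\subset(\PP^1)^l$ as in Lemma~\ref{curve}, and put
$$
u'=2lb-u-\lceil ub/g\rceil-1 .
$$
We have $u'\ge0$, because
$$
u+\lceil ub/g\rceil+1\le2g+2b\le4l+6b-8\le2lb .
$$
Also $u+u'\ge2lb-2b-1>b$ and $u(b+g)+u'g<2lbg$. Finally $u'\le f_0$, since $d<2n\le(2^l-2l)b$.

Choose the points $y_i=x_i\otimes\beta_i$, and $u'$ of the fibers, general over $\Gamma\times\PP(B)$. Choose the other $f_0-u'$ fibers general over $Y_0$. The $i$-th tangent space of $Y_0\times\PP(C_0)$ is the direct sum of the tangent space of $\Gamma\times\PP(B)\times\PP(C_0)$ and of $N_i\otimes\beta_i\otimes p_i$. Here $N_i$ is a complement of $T_{x_i}\Gamma$ in $T_{x_i}(\PP^1)^l$, of dimension $l-1$.

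By Lemma~\ref{elliptic}, the first summands and the $u'$ fibers are independent in $V_\Gamma\otimes B\otimes C_0$. It remains to show that the second summands and the other fibers are independent modulo $V_\Gamma\otimes B\otimes C_0$. This is a separate open condition on the same irreducible family. To check it, we may again take the $p_i$ among the vectors of a basis, each used at most twice. By Lemma~\ref{curve}, any two of the spaces $N_i\otimes\beta_i$ are independent modulo $V_\Gamma\otimes B$. There is room for two of them together with $f_0-u'$ general points, because by \eqref{size}
$$
(2^l-2l)b-(f_0-u')=d-\lceil ub/g\rceil-1=\Big\lfloor\frac{u(n-b)}{g}\Big\rfloor-1\ge n-b-1\ge2(l-1).
$$
This completes the proof.
\end{proof}

Take general data as in Lemma~\ref{core}. Let $S_0\subset V_0$ be the span of $y_1,\ldots,y_u$ and of the $f_0$ points defining the fibers. Then $\overline V=V_0/S_0$ has dimension $d$. The image $W_0\subset\overline V\otimes C_0$ of $\sum_iT_{y_i}Y_0\otimes p_i$ has dimension $un_*$. Hence its codimension is
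$$
dg-un_*=ut,\qquad\text{where}\quad t=n-n_* .
$$

\begin{lemma}\label{fill}
For general points $w_{i\omega}\in Y_0$, where $1\le i\le u$ and $1\le\omega\le t$, the vectors $w_{i\omega}\otimes p_i$ give a basis of $(\overline V\otimes C_0)/W_0$.
\end{lemma}

\begin{proof}
For $I\subset\{1,\ldots,u\}$, let $\gamma(I)$ be the dimension of the image of $\sum_{i\in I}\overline V\otimes p_i$ in the quotient. The data are general in a family that is invariant under permutations of the indices. So $\gamma(I)$ depends only on $|I|$. As $\gamma$ is submodular, it is a concave function of $|I|$. Its value is $0$ for $|I|=0$. Its value is $ut$ for $|I|=u$, because the $p_i$ span $C_0$. Hence
$$
\gamma(I)\ge t|I|\qquad\text{for all }I.
$$

Rado's theorem \cite{Rado} states that finitely many sets of vectors have linearly independent representatives if any $k$ of the sets span a space of dimension at least $k$. Apply it to $t$ copies of each of the sets $\{w\otimes p_i:w\in Y_0\}$. This gives one choice of points with the required property, and so a general choice has it too.
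\end{proof}

We now choose further fibers, modulo which the $t$ remaining tangent directions at $y_i$ become multiples of the points $w_{i\omega}$.

\begin{proof}[Proof of Proposition~\ref{exact}]
In all the factors together, there are $t$ coordinate vectors not used by $Y_0$. Number them $\omega=1,\ldots,t$. Suppose the $\omega$-th one belongs to the $j$-th factor. For $y\in Y_0$, let $\pi_\omega(y)\in Y$ be obtained by replacing the $j$-th component of $y$ with this vector. Put $Y_\omega=\pi_\omega(Y_0)$, and let $V_\omega$ be its span. Then
$$
Y_\omega\cong(\PP^1)^{k-1}\times\PP(B),\qquad\text{where }k=k(\omega)\in\{l,l+1\}.
$$
The spaces $V_0,V_1,\ldots,V_t$ are independent coordinate subspaces of $U$. For $y\in Y_0$ we have
\begin{equation}\label{tangent}
T_yY=T_yY_0\oplus\bigoplus_{\omega=1}^t\langle\pi_\omega(y)\rangle .
\end{equation}

For each pair $(i,\omega)$, join $\pi_\omega(y_i)$ to $\pi_\omega(w_{i\omega})$ by a general rational curve $R_{i\omega}\subset Y_\omega$ of multi-degree $(1,\ldots,1)$. This is a rational normal curve of degree $k$. For fixed $\omega$ the endpoints are general points of $Y_\omega$, so the $u$ curves are general translates of one curve. By \eqref{size} we have $u<2n\le4(l+1)(b-1)$, and therefore
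$$
(u+k+1)(k+1)\le4(l+1)(l+2)b\le2^{l-1}b\le\dim V_\omega .
$$
By Lemma~\ref{translates}, the spans $\langle R_{i\omega}\rangle$ are independent. Thus we have a direct sum
$$
U'=V_0\oplus\bigoplus_{i,\omega}\langle R_{i\omega}\rangle\subset U .
$$

Let $S\subset U$ be spanned by the following points of $Y$:
\begin{enumerate}
\item[(a)] the points spanning $S_0$, which include $y_1,\ldots,y_u$;
\item[(b)] for each $(i,\omega)$, a set of $k$ distinct points of $R_{i\omega}$ other than its two endpoints;
\item[(c)] for each $(i,\omega)$, a third point $z_{i\omega}$ on the line through $w_{i\omega}$ and $\pi_\omega(w_{i\omega})$; this line lies in $Y$, since the two points differ in only one factor;
\item[(d)] coordinate points forming a basis of a complement of $U'$ in $U$.
\end{enumerate}

The points in (b) span a hyperplane of $\langle R_{i\omega}\rangle$ that contains neither endpoint. So the points in (b) and (c) give a basis of $U'/V_0$. It follows that all the listed points are independent and that $U/S=\overline V$. Modulo $S$, the three vectors
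$$
\pi_\omega(y_i),\qquad \pi_\omega(w_{i\omega}),\qquad w_{i\omega}
$$
agree up to nonzero scalars. By \eqref{tangent} and Lemma~\ref{fill},
$$
\sum_{i=1}^uT(y_i,p_i)+S\otimes C_0=U\otimes C_0 .
$$
Take as fibers those over the listed points other than $y_1,\ldots,y_u$. The sum is direct, because
$$
u(n+g)+(\dim U-d-u)g=g\dim U .
$$

For the last assertion, note that $t\ge l>0$ by \eqref{size}. Replace the point $z_{11}$ by $v=\pi_1(y_1)\in T_{y_1}Y$. The new span $S'$ contains $\langle R_{11}\rangle$, and we still have $U/S'=\overline V$. The direction $\pi_1(y_1)$ now maps to zero, while all the other directions have the same images as before. So exactly one vector of the basis in Lemma~\ref{fill} is lost, and the sum is a hyperplane.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) We verify the hypotheses of Theorem~\ref{criterion} for the side $c$ chosen above.

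If $g=1$, then $s=M/\nu$. By Proposition~\ref{bulk}, $s$ general tangent spaces of $Y$ are independent. Adding $f$ general points gives (A), and adding $f-1$ of them gives (B).

Let $g\ge2$, and write $s=qg+u$ as above. Start with the configuration of Proposition~\ref{exact}, which spans $U\otimes C_0$. By \eqref{count}, there remain $qg$ tangent spaces and
$$
f'=M-\dim U-q(n+g)
$$
fibers to be placed. We have $q\le M/\nu$ and $c-g\ge c/2$. So \eqref{room} gives
$$
\frac{f'}{M}\ge\frac{c-g}{\nu}-\frac{\dim U}{M}\ge0 .
$$
Take the $f'$ fibers general. For the tangent spaces take $qg$ general points of $Y$, and pair $q$ of them with each vector of a basis of $C_0$.

Modulo $U\otimes C_0$, the sum splits into $g$ subspaces of $V/U$. Each is spanned by $q$ general tangent spaces of $Y$ and by $q(g-1)+f'$ general points. By Proposition~\ref{bulk} and the definition of $f'$, each of them is all of $V/U$. This proves (A). The replacement in Proposition~\ref{exact} changes nothing modulo $U\otimes C_0$ and leaves a hyperplane of $U\otimes C_0$. This proves (B).

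Finally, Lemma~\ref{large} and \eqref{ratio} give
$$
f\ge\frac h2=\frac{Mc}{2\nu}>\frac{M}{6m}>\frac{2^{m-1}}{6m^2}\,n>2mn\ge m(n+g).
$$
So Theorem~\ref{criterion} applies.

(ii) Suppose that $a_j>h$. Since $a_j<\nu$, we also have $a_1\cdots a_m/a_j>h$. The $j$-th flattening of a general tensor therefore has rank greater than $h$, and the generic rank $r$ satisfies $r>h$. The decompositions of a general tensor of length $r$ form a family of dimension $(r-h)\nu>0$.

For the final assertion, it remains to note that in a format that is not perfect the same family has dimension $r\nu-a_1\cdots a_m>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOP} H.~Abo, G.~Ottaviani and C.~Peterson, \emph{Induction for secant varieties of Segre varieties}, Trans. Amer. Math. Soc. \textbf{361} (2009), 767--792.

\bibitem{Adl} B.~{\AA}dlandsvik, \emph{Varieties with an extremal number of degenerate higher secant varieties}, J. Reine Angew. Math. \textbf{392} (1988), 16--26.

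\bibitem{Atiyah} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{BC} A.~Taveira Blomenhofer and A.~Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{BCO} C.~Bocci, L.~Chiantini and G.~Ottaviani, \emph{Refined methods for the identifiability of tensors}, Ann. Mat. Pura Appl. \textbf{193} (2014), 1691--1702.

\bibitem{BCD} L.~Bus\'e, Y.~Cid-Ruiz and C.~D'Andrea, \emph{Degree and birationality of multi-graded rational maps}, Proc. London Math. Soc. (3) \textbf{121} (2020), 743--787.

\bibitem{CM} A.~Casarotti and M.~Mella, \emph{Tangential weak defectiveness and generic identifiability}, arXiv:2009.00968.

\bibitem{CR} C.~Ciliberto and F.~Russo, \emph{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. \textbf{200} (2006), 1--50.

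\bibitem{GM} F.~Galuppi and M.~Mella, \emph{Identifiability of homogeneous polynomials and Cremona transformations}, J. Reine Angew. Math. \textbf{757} (2019), 279--308.

\bibitem{HOOS} J.~D.~Hauenstein, L.~Oeding, G.~Ottaviani and A.~J.~Sommese, \emph{Homotopy techniques for tensor decomposition and perfect identifiability}, J. Reine Angew. Math. \textbf{753} (2019), 1--22; arXiv:1501.00090.

\bibitem{Kleiman} S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{MM} A.~Massarenti and M.~Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, arXiv:2210.13524.

\bibitem{Mella} M.~Mella, \emph{Singularities of linear systems and the Waring problem}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5523--5538.

\bibitem{Nenashev} G.~Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 272--276.

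\bibitem{Rado} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford \textbf{13} (1942), 83--89.

\bibitem{Strassen} V.~Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

\end{thebibliography}

\end{document}
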